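\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{bm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\ran}{\bm{r}}
\newcommand{\domr}{\bm{d}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Od}{\mathbb{O}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Graded algebras that forget their groupoids}
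\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a higher-rank graph algebra does not determine its groupoid, even as a graded algebra over the integers. To each finite graph $B$ without sinks or sources we attach a finite $2$-graph $\Lambda_B$, whose groupoid determines the flow equivalence class of $B$. Nevertheless, over every commutative ring, the Kumjian--Pask algebras of all the $\Lambda_B$ are graded isomorphic to one fixed algebra, which is purely infinite simple when the ring is a field. Thus the theorem of Bilich and Dor-On, that a graded Leavitt path algebra determines its shift of finite type, fails completely in rank two. Moreover, replacing $B$ by its Cuntz splice can change the groupoid while leaving the algebra intact. We also construct infinitely many pairwise inequivalent minimal principal ample groupoids having the same Steinberg algebra over every commutative ring. Finally, for each nonempty finite set of primes, we give two $2$-graphs whose algebras are graded isomorphic precisely over the fields with characteristic outside that set.
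\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the question of how much a combinatorial algebra remembers about the graded inverse semigroup, and the groupoid, from which it is built. We begin with some background.

Leavitt path algebras, and their higher-rank analogues, the Kumjian--Pask algebras, are obtained in the following three steps.
\begin{equation}\label{pipeline}
\xymatrix@=1pc{
k\text{-graph} \ar[r] & \text{inverse semigroup} \ar[r] & \text{groupoid} \ar[r] & \text{algebra}}
\end{equation}
Each object in (\ref{pipeline}) is graded by $\Z^k$. Hazrat and Mesyan~\cite{HM} developed the theory of gradings at the semigroup stage, and related it to the later ones. They conclude by pointing to the type monoid of the semigroup as a possible source of a complete invariant for the algebras (see also~\cite{CGH}). Any classification along these lines raises the question of whether the last arrow in (\ref{pipeline}) can be reversed. The answer is affirmative if the diagonal subalgebra is retained: an effective ample Hausdorff groupoid is determined by its Steinberg algebra over an integral domain, together with the diagonal~\cite{ABHS,CR,steinberg}. Without the diagonal some hypothesis is needed, since groups are groupoids, and non-isomorphic finite groups can have isomorphic integral group rings~\cite{hertweck}. The case of interest is that of minimal effective groupoids, whose algebras are simple.

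For ordinary graphs the evidence points towards rigidity. Bilich and Dor-On \cite{BD} recently proved that if the Leavitt path algebras of two finite graphs, without sinks or sources, are graded Morita equivalent over some field, then the adjacency matrices are strong shift equivalent. This refutes the conjecture that the graded type monoid is a complete invariant, but it does so by showing that the graded algebra retains \emph{everything}. In particular, it determines the groupoid up to equivalence, and the classification does not depend on the field. The ungraded problem, for purely infinite simple algebras, is the algebraic Kirchberg--Phillips question~\cite{ALPS}. It asks whether the algebra detects the sign of $\det(I-A)$, where $A$ is the adjacency matrix, as the groupoid does~\cite{MM}. The test case is the graph with one vertex and two loops, together with its Cuntz splice.

We show that in rank two the situation is the opposite one. Our main result, Theorem~\ref{mainthm}, gives a $2$-graph $\Lambda$ with one vertex, and a finite $2$-graph $\Lambda_B$ for every finite graph $B$ without sinks or sources, with two properties. First, $\KP_R(\Lambda_B)$ and $\KP_R(\Lambda)$ are graded isomorphic for every commutative ring $R$, including $\Z$. Second, if the groupoids of $\Lambda_B$ and $\Lambda_{B'}$ are equivalent, even with the gradings ignored, then the edge shifts of $B$ and $B'$ are flow equivalent. So a single finitely presented algebra, purely infinite simple over any field, has a groupoid model for each flow equivalence class of shifts of finite type, and these models are pairwise inequivalent. In particular, a graph and its Cuntz splice can be told apart by the resulting groupoids, but not by the algebras (Corollary~\ref{splicecor}).

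We prove two further results. Theorem~\ref{principalthm} shows that isotropy is not the cause of the phenomenon, by producing infinitely many pairwise inequivalent minimal \emph{principal} groupoids with the same Steinberg algebra over every ring. Theorem~\ref{charthm} shows that in rank two the graded classification does depend on the field, and that any finite set of primes can be the set of exceptional characteristics. None of this settles the algebraic Kirchberg--Phillips question for ordinary graphs, since our construction needs the second colour.

The idea is to let a finite group $H$ act on the edges of a graph, and to record this action in the factorisation rule of a $2$-graph, in the spirit of~\cite{FPS}. The algebra depends only on the \emph{linear} representation of $H$ on the edges. Linear changes of variables of this sort are well known; for $2$-graphs with one vertex they appear in the work of Power~\cite{power}. Exploiting different $H$-sets with isomorphic permutation modules is the method of Gassmann and Sunada~\cite{sunada}, and the first transitive examples over $\Z$ are due to Scott~\cite{scott}. We need two $H$-sets that differ by exactly one fixed point, and we take them from the action of $A_5$ on an acyclic complex found by Floyd and Richardson~\cite{FR}. This allows us to plant an arbitrary shift of finite type in the graph, as its fixed subshift, without changing the algebra. The main work is then to recover the fixed subshift from the ungraded groupoid (Theorem~\ref{recoverthm}). The closest earlier result that we know is Matui's classification of direct products of graph groupoids~\cite{matui}. Our groupoids are twisted products, and we argue differently, by passing to quasi-isometries, as in~\cite{li}, and using the rigidity of products of trees~\cite{KKL,KL}.

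After reviewing the basic notions in \S\ref{basics}, we introduce the twisted products in \S\ref{twisted}, and construct the isomorphisms in \S\ref{isos}. The groupoids are distinguished in \S\ref{recover}, and the results are assembled in \S\ref{mainsec} and \S\ref{charsec}. We close with a few questions.

\section{Definitions and basics}\label{basics}

Throughout, $R$ denotes a nonzero commutative ring with identity, $K$ a field, and $\cong_{\gr}$ a graded isomorphism of algebras.

\subsection{Groupoids}

All our groupoids are ample and Hausdorff, and have compact metrisable unit spaces. We write $\domr(g)$ and $\ran(g)$ for the domain and range of an arrow $g$. A \emph{slice} is an open set on which $\domr$ and $\ran$ are injective. The \emph{Steinberg algebra} $A_R(\GG)$ consists of the compactly supported locally constant functions $\GG\to R$, multiplied by convolution. A groupoid is \emph{minimal} if every orbit is dense, \emph{principal} if every isotropy group is trivial, and \emph{effective} if the interior of its isotropy is the unit space $\GG^{(0)}$. If $\GG$ is minimal and effective, then $A_K(\GG)$ is simple~\cite{CE}.

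For $U\subseteq\GG^{(0)}$ we denote by $\GG|_U$ the groupoid of arrows with domain and range in $U$, and we call $U$ \emph{full} if it meets every orbit. Groupoids $\GG$ and $\GG'$ are \emph{equivalent}, written $\GG\sim\GG'$, if $\GG|_U\cong\GG'|_{U'}$ for some full clopen sets $U$ and $U'$. This agrees with the usual Morita equivalence of groupoids \cite[Theorem 3.2]{CRS}. Note that $\sim$ takes no account of gradings.

We use one elementary invariant of equivalence, which amounts to a homomorphism from the type monoid to $\Q$.

\begin{deff}
A \emph{charge} on $\GG$ is a finitely additive function $m$ from the clopen subsets of $\GG^{(0)}$ to $\Q$, such that $m(\domr(C))=m(\ran(C))$ for every compact slice $C$.
\end{deff}

Let $U$ be full and clopen. Each clopen set is a finite disjoint union of sets that can be moved into $U$ by compact slices, and any two such decompositions have a common refinement. Hence every charge on $\GG|_U$ extends uniquely to $\GG$. It follows that the existence of a nonzero charge is invariant under equivalence.

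\subsection{Shifts}

Let $X$ be a compact, metrisable, totally disconnected space with a local homeomorphism $\sigma:X\to X$. Its groupoid is
\[\GG(X)=\{(x,a-b,y)\mid a,b\geq0,\ \sigma^a(x)=\sigma^b(y)\},\]
with the usual topology. Here $\beta=(x,n,y)$ has range $x$, domain $y$, and degree $n$. The \emph{length} $|\beta|$ is the least value of $a+b$, subject to $a-b=n$ and $\sigma^a(x)=\sigma^b(y)$. The length is subadditive, and $|\deg(\beta)|\leq|\beta|$. It is also locally constant, because $\sigma$ is locally injective, and the arrows of length at most a given number form a compact set. The isotropy group at $x$ is nontrivial exactly when $x$ is eventually periodic.

Let $E=(E^0,E^1,\ra,\so)$ be a finite graph without sinks. Its infinite paths $e_1e_2\cdots$, where $\ra(e_i)=\so(e_{i+1})$, form a space $E^\infty$, on which $\sigma$ deletes the first edge. We set $\GG_E=\GG(E^\infty)$, and we write $[\mu]$ for the set of infinite paths that begin with $\mu$. The \emph{Leavitt path algebra} $L_R(E)$ is generated by orthogonal idempotents $v\in E^0$, and elements $e,e^*$ for $e\in E^1$, subject to
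\[\so(e)e\,\ra(e)=e,\quad \ra(e)e^*\so(e)=e^*,\quad e^*e'=\delta_{e,e'}\ra(e),\quad v=\sum_{\so(e)=v}ee^*.\]
We identify it with $A_R(\GG_E)$, as a $\Z$-graded algebra~\cite{CS}. For finite graphs $B$ and $B'$ without sinks or sources, $\GG_B\sim\GG_{B'}$ if and only if the two-sided edge shifts are flow equivalent~\cite{MM,CEOR}.

Given $\ell\geq1$ and $\WW\subseteq\{0,1\}^{\ell+1}$, let $Y_\WW\subseteq\{0,1\}^\N$ be the shift of finite type consisting of the sequences whose subwords of length $\ell+1$ all lie in $\WW$. The following coding is standard.

\begin{lemma}\label{coding}
Let $B$ be a nonempty finite graph without sinks or sources. Then $\GG_B\sim\GG(Y_\WW)$ for some $\ell$ and $\WW$. If $B$ consists of $n$ disjoint loops, then $Y_\WW$ can be taken to consist of periodic orbits of sizes $2,\dots,n+1$.
\end{lemma}

\begin{proof}
List the edges as $e_1,\dots,e_t$, set $\kappa(e_i)=0^i1$, and extend $\kappa$ to paths by concatenation. Let $Y=\{\sigma^a\kappa(\xi)\mid a\geq0,\ \xi\in B^\infty\}$, and let $\WW$ be the set of words of length $2t+3$ that occur in elements of $Y$. Clearly $Y\subseteq Y_\WW$. Conversely, an element of $Y_\WW$ contains neither $11$ nor $0^{t+1}$, and so has the form $0^a1\kappa(e_{i_1})\kappa(e_{i_2})\cdots$. Each subword $1\kappa(e_i)\kappa(e_j)$ occurs in $Y$, so consecutive edges form a path. The initial word $0^a1\kappa(e_{i_1})$ also occurs in $Y$, so $0^a1$ is a terminal part of $\kappa(e)$ for some edge $e$ that can precede $e_{i_1}$. Thus $Y=Y_\WW$.

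Since $B$ has no sources, $\xi\mapsto1\kappa(\xi)$ is a homeomorphism from $B^\infty$ onto the full clopen set $U$ of sequences in $Y$ that begin with $1$. It carries the shift to the first return map of $U$, and hence $\GG_B\cong\GG(Y)|_U$. The last claim is clear from the construction.
\end{proof}

\subsection{Graphs of rank two}

A finite \emph{$2$-graph} $\Lambda$ is specified by two finite graphs with a common vertex set, coloured blue and red, together with a bijection $fe\mapsto e'f'$ from the red-blue paths of length two to the blue-red ones, which preserves both endpoints \cite[\S6]{KP}. We assume that neither graph has sinks. (We keep the above convention for paths, so our ranges and sources are interchanged relative to~\cite{KP}.)

The \emph{Kumjian--Pask algebra} $\KP_R(\Lambda)$ of~\cite{APCHR} is generated by the two Leavitt path algebras, with their vertices identified, subject to $fe=e'f'$ and $e^*f^*=f'^*e'^*$ for corresponding paths. It is $\Z^2$-graded, with blue edges in degree $(1,0)$ and red edges in degree $(0,1)$. An \emph{infinite path} of $\Lambda$ is a labelling of the grid $\N^2$, with blue horizontal edges and red vertical ones, in which every square obeys the bijection. The two shifts define a groupoid $\GG_\Lambda$ by the same formula as for $\GG(X)$, with $a,b\in\N^2$. We have $\KP_R(\Lambda)\cong_{\gr}A_R(\GG_\Lambda)$, by \cite[Proposition 5.4]{CP}.

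\section{Twisted products}\label{twisted}

In this section $H$ is a finite group, $F$ is a finite set with at least two elements, and $\pi:F\to H$ is a surjection. We extend $\pi$ multiplicatively to words in $F$.

\subsection{The algebras}

\begin{deff}
An \emph{$H$-graph} is a finite graph $E$ without sinks, together with an action of $H$ on $E^1$ that preserves $\so$ and $\ra$. Its \emph{twisted product} $\Lambda(E)$ is the $2$-graph with blue graph $E$, a red loop $f_v$ for each $f\in F$ and $v\in E^0$, and the factorisation rule
\[f_{\so(e)}\,e\longmapsto(\pi(f)e)\,f_{\ra(e)}.\]
\end{deff}

The group $H$ acts on $E^\infty$ edge by edge, and hence on $\GG_E$ and on $L_R(E)$.

\begin{prop}\label{equivariant}
Let $E$ and $E'$ be $H$-graphs. Every $H$-equivariant graded isomorphism $L_R(E)\to L_R(E')$ extends to a graded isomorphism $\KP_R(\Lambda(E))\to\KP_R(\Lambda(E'))$.
\end{prop}

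\begin{proof}
Set $t_f=\sum_vf_v$ and $t_f^*=\sum_vf_v^*$, so that $f_v=vt_f$ and $f_v^*=vt_f^*$. We claim that $\KP_R(\Lambda(E))$ is obtained from $L_R(E)$ by adjoining the $t_f$ and $t_f^*$, subject to
\begin{equation}\label{presentation}
t_f^*t_{f'}=\delta_{f,f'},\quad\sum_{f}t_ft_f^*=1,\quad t_fa=(\pi(f)a)t_f,\quad at_f^*=t_f^*(\pi(f)a),
\end{equation}
for all $a\in L_R(E)$. The defining relations of $\KP_R(\Lambda(E))$ amount to the first two equations, the third for vertices and edges, and the fourth for vertices and the elements $e^*$. Write $h=\pi(f)$. Then
\[t_f=\sum_{e'}t_fe'e'^*=\sum_{e'}(he')t_fe'^*,\]
and multiplying on the left by $(he)^*$ gives $(he)^*t_f=t_fe^*$. Symmetrically, $et_f^*=t_f^*(he)$. So the last two equations hold for all generators of $L_R(E)$, which proves the claim. The proposition follows, since (\ref{presentation}) refers only to the algebra $L_R(E)$ and the action of $H$ on it.
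\end{proof}

\begin{lemma}\label{substitution}
Let $E$ and $E'$ be $H$-graphs with the same vertices. Suppose that, for all vertices $v$ and $w$, the edges from $v$ to $w$ in the two graphs span isomorphic permutation $RH$-modules. Then there is an $H$-equivariant graded isomorphism $L_R(E)\to L_R(E')$.
\end{lemma}

\begin{proof}
The module isomorphisms form an invertible block matrix $M=(M_{e',e})$, with $M_{he',he}=M_{e',e}$ for all $h\in H$. Its inverse $N$ has the same invariance. Fix the vertices, and send
\[e\longmapsto\sum_{e'}M_{e',e}\,e',\qquad e^*\longmapsto\sum_{e'}N_{e,e'}\,e'^*.\]
Sources and ranges are respected, because the matrices are block diagonal. The equation $NM=I$ gives the third defining relation of $L_R(E)$, and $MN=I$ gives the fourth. So we obtain an equivariant graded homomorphism, whose inverse is defined by interchanging $M$ and $N$.
\end{proof}

\subsection{The groupoids}

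We treat two families of groupoids at once. Let $Z$ be either the one-point group $\pt$, or the group $\Od$ of $2$-adic integers. Given an $H$-graph $E$, set
\[X=E^\infty\times Z\quad\text{and}\quad W=F^\N\times Z.\]
On each of these spaces $\sigma$ shifts the first coordinate and adds $1$ to the second. The group $H$ acts on $X$ through the first coordinate, and so it acts on $\GG(X)$, preserving degrees and lengths. Writing $w_i\in F$ for the letters of $w\in W$, define a continuous homomorphism $\phi:\GG(W)\to H$ by
\[\phi(w,a-b,w')=\pi(w_1\cdots w_a)\,\pi(w'_1\cdots w'_b)^{-1},\quad\text{where }\sigma^a(w)=\sigma^b(w').\]

\begin{deff}
The groupoid $\GG(E,Z)$ is the space $\GG(X)\times\GG(W)$, with unit space $X\times W$, and with
\begin{gather*}
\ran(\beta,\rho)=(\ran(\beta),\ran(\rho)),\qquad\domr(\beta,\rho)=(\phi(\rho)^{-1}\domr(\beta),\domr(\rho)),\\
(\beta,\rho)(\beta',\rho')=(\beta\cdot\phi(\rho)\beta',\ \rho\rho').
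\end{gather*}
It is graded by $(\deg(\beta),\deg(\rho))\in\Z^2$. We put $\ell_1(\beta,\rho)=|\beta|$ and $\ell_2(\beta,\rho)=|\rho|$.
\end{deff}

\begin{lemma}\label{identify}
Let $E$ be an $H$-graph. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item $\GG(E,\pt)\cong\GG_{\Lambda(E)}$ as graded groupoids.
\item The algebra $A_R(\GG(E,\Od))$ depends, up to graded isomorphism, only on the graded algebra $\KP_R(\Lambda(E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An infinite path of $\Lambda(E)$ is determined by its bottom row $\xi\in E^\infty$ and its left column $w\in F^\N$, and these are arbitrary. Indeed, every column reads $w$, and row $c$ is $\pi(w_1\cdots w_c)^{-1}\xi$. Thus
\[\sigma^{(a,c)}(\xi,w)=\big(\sigma^a(\pi(w_1\cdots w_c)^{-1}\xi),\ \sigma^c(w)\big).\]
So an arrow of degree $(n_1,n_2)$ from $(\xi',w')$ to $(\xi,w)$ is the same thing as a pair of arrows $\rho=(w,n_2,w')$ and $\beta=(\xi,n_1,\phi(\rho)\xi')$.

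(2) An arrow of $\GG(E,\Od)$ is a pair $(g,z)$, where $g\in\GG(E,\pt)$, and $z\in\Od^2$ records the $2$-adic coordinates of the domain. Those of the range are $z-\deg(g)$. Let $C(\Od^2,R)$ denote the locally constant functions. Then $A_R(\GG(E,\Od))$ is $\KP_R(\Lambda(E))\otimes_RC(\Od^2,R)$, with multiplication
\[(a\otimes u)(b\otimes u')=ab\otimes u(\,\cdot-\deg(b))\,u'\]
for homogeneous $b$. (This is the direct limit of the smash products of $\KP_R(\Lambda(E))$ with the groups $(\Z/2^n\Z)^2$.)
\end{proof}

\begin{lemma}\label{minimal}
Suppose that $E^\infty$ is conjugate to the full shift on at least two letters. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item For each nonempty open $V\subseteq X$ there exists $j$ such that every point of $X$ has a preimage in $V$ under $\sigma^a$, for some $a\leq j$. In particular, $\GG(X)$ is minimal.
\item The subgroupoid $\ker(\phi)$ of $\GG(W)$ is minimal.
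\item $\GG(E,Z)$ is minimal and effective, and $\GG(E,\Od)$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $E^\infty$ with a full shift. The set $V$ contains $[\mu]\times O$, for some word $\mu$ and some coset $O$ of $2^kZ$. Given $(\xi,z)\in X$, choose a word $\mu'$ of length less than $2^k$ such that $z-a\in O$, where $a$ is the length of $\mu\mu'$. Then $(\mu\mu'\xi,z-a)$ is the required preimage.

(2) Argue as in (1), but choose $\mu'$ so that, in addition, $\pi(\mu\mu')=1$. This is possible, since one letter corrects the label, and a letter with trivial label can then be repeated to correct the length.

(3) Minimality follows from (1) and (2). If neither $x$ nor $w$ is eventually periodic, then an isotropy arrow $(\beta,\rho)$ at $(x,w)$ has $\rho$ a unit, and hence $\beta$ a unit. Such points are dense, and if $Z=\Od$, then every point is of this kind.
\end{proof}

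\section{One algebra from many graphs}\label{isos}

From now until the end of \S\ref{mainsec}, let $H$ be the alternating group $A_5$. We take $F=H\sqcup\{f_0\}$, with $\pi(h)=h$ for $h\in H$, and $\pi(f_0)=1$. So $|F|=61$.

The next lemma comes from the acyclic complex used in~\cite{FR}, which is the $2$-skeleton of the Poincar\'e homology sphere. We include a proof for the convenience of the reader.

\begin{lemma}\label{modules}
There are faithful $H$-sets $\Omega^+$ and $\Omega^-$, each with $81$ elements, such that $\Z\Omega^+\cong\Z\Omega^-$ as $\Z H$-modules, $\Omega^+$ has exactly one fixed point, and $\Omega^-$ has none.
\end{lemma}

\begin{proof}
Start with the complete graph on $\{1,\dots,5\}$, and attach a disc along each of the six pentagons in the $H$-orbit of $12345$. These are
\[12345,\quad12453,\quad12534,\quad13254,\quad13425,\quad14235.\]
After collapsing the edges at $1$, their boundaries are, respectively,
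\begin{align*}
&[23]+[34]+[45], && [24]+[45]-[35], && [25]-[35]+[34],\\
&[25]-[23]-[45], && [34]-[24]+[25], && [23]-[24]+[35].
\end{align*}
Set all six equal to zero. The first and fourth give $[25]+[34]=0$. The third, fifth, second, sixth, and first then give $[35]=[24]=[45]=[23]=[34]=0$, and so $[25]=0$. Thus the boundary map $\Z^6\to\Z^6$ is surjective, hence bijective, and the complex is acyclic over $\Z$.

Let $C_i$ be the set of $i$-simplices of the barycentric subdivision, that is, the set of chains of $i+1$ cells. Then $|C_0|=21$, $|C_1|=80$, and $|C_2|=60$, and we have an exact sequence of permutation modules
\[0\longrightarrow\Z C_2\longrightarrow\Z C_1\longrightarrow\Z C_0\longrightarrow\Z\longrightarrow0.\]
No cell is fixed by $H$, so no $C_i$ has a fixed point. An element that fixes a pentagon, one of its edges, and a vertex of that edge, fixes all five vertices. So $H$ acts freely on $C_2$.

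Let $I$ be the kernel of $\Z C_0\to\Z$. The sum of the six pentagons, minus the sum of the five vertices, is an invariant element of $\Z C_0$ that maps to $1$. Hence $\Z C_0\cong I\oplus\Z$. Next, $0\to\Z C_2\to\Z C_1\to I\to0$ is an exact sequence of free abelian groups. Its dual ends in the free $\Z H$-module $(\Z C_2)^*\cong\Z H$, and therefore splits. Dualising again gives $\Z C_1\cong\Z C_2\oplus I$. Consequently $\Z C_1\oplus\Z\cong\Z C_2\oplus\Z C_0$. We take $\Omega^+$ to be $C_1$ with one fixed point adjoined, and $\Omega^-=C_0\sqcup C_2$. Both are faithful, since $H$ is simple.
\end{proof}

\begin{deff}
Let $\ell\geq1$ and $\WW\subseteq\{0,1\}^{\ell+1}$. The $H$-graph $E_\WW$ has vertex set $\{0,1\}^\ell$. Its edges are the pairs $(d,\omega)$, where $d\in\{0,1\}^{\ell+1}$, and
\[\omega\in\Omega^+\text{ if }d\in\WW,\qquad\omega\in\Omega^-\text{ if }d\notin\WW.\]
The source and range of $(d,\omega)$ are the first and last $\ell$ letters of $d$, respectively, and $H$ acts on $\omega$. We denote by $E_0$ the $H$-graph with one vertex and edge set $\{0,1\}\times\Omega^-$.
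\end{deff}

\begin{prop}\label{onealgebra}
For all $\ell$ and $\WW$ the following hold.
\begin{enumerate}[\upshape(1)]
\item $E_\WW^\infty$ is conjugate to the full shift on $162$ letters, and its subshift of $H$-fixed points is conjugate to $Y_\WW$.
\item $\KP_R(\Lambda(E_\WW))\cong_{\gr}\KP_R(\Lambda(E_0))$ for every $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_\emptyset$ be the graph defined by the empty set of words, for the same $\ell$. Replacing each edge $(d,\omega)$ of an infinite path by $(d_1,\omega)$, where $d_1$ is the first letter of $d$, gives an $H$-equivariant conjugacy $E_\emptyset^\infty\to E_0^\infty$.

(1) Since $|\Omega^+|=|\Omega^-|$, the graphs $E_\WW$ and $E_\emptyset$ are isomorphic if the action is ignored, which gives the first claim. The second holds because $E_\WW$ has one fixed edge for each $d\in\WW$, and no others.

(2) The above conjugacy induces an equivariant graded isomorphism $L_R(E_\emptyset)\cong L_R(E_0)$. Lemmas~\ref{modules} and~\ref{substitution} give another, $L_R(E_\WW)\cong L_R(E_\emptyset)$. Now apply Proposition~\ref{equivariant}.
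\end{proof}

\section{Recovering the fixed subshift}\label{recover}

Our goal in this section is to show that the groupoid, unlike the algebra, remembers $Y_\WW$. Fix $Z\in\{\pt,\Od\}$ and two sets of words $\WW$ and $\WW'$, possibly of different lengths. Write
\[\GG=\GG(E_\WW,Z),\quad\GG'=\GG(E_{\WW'},Z),\quad X=E_\WW^\infty\times Z,\quad X'=E_{\WW'}^\infty\times Z.\]
We suppose that $\GG\sim\GG'$, and we fix an isomorphism $\Phi:\GG|_U\to\GG'|_{U'}$, where $U$ and $U'$ are nonempty and clopen.

\subsection{Leaves}

We call $X\times\{w\}$ a \emph{$1$-leaf} of $\GG$, and $\{x\}\times W$ a \emph{$2$-leaf}. We first show that $\Phi$ respects leaves locally. This rests on the following case of \cite[Theorem 1.1.2]{KL}; see also~\cite{KKL}.

\begin{thm}[Kleiner--Leeb]\label{trees}
Let $T_1,T_2,T_1',T_2'$ be regular trees, of finite valence at least three. Every quasi-isometry $T_1\times T_2\to T_1'\times T_2'$ is, after interchanging $T_1'$ and $T_2'$ if necessary, at bounded distance from a product of quasi-isometries $T_i\to T_i'$.
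\end{thm}

\begin{lemma}\label{lengths}
There are a permutation $\epsilon$ of $\{1,2\}$ and a positive integer $C$, such that
\[\ell_{\epsilon(i)}(\Phi(g))\leq C\ell_i(g)+C\quad\text{and}\quad\ell_i(g)\leq C\ell_{\epsilon(i)}(\Phi(g))+C\]
for all $g\in\GG|_U$ and $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Fix $y=(x,w)\in U$. Let $T_1$ be the set of arrows of $\GG(X)$ with domain $x$, with the metric $|\beta'\beta^{-1}|$. This is the metric of a graph, in which a step either applies $\sigma$ to the range, or passes to one of its $162$ preimages. A walk without backtracking consists of $b$ steps of the first kind, followed by $a$ steps of the second, and it multiplies by an arrow of length $a+b$. So $T_1$ is a regular tree of valence $163$. Likewise, the arrows of $\GG(W)$ with domain $w$ form a regular tree $T_2$ of valence $62$. The map
\[(\beta,\rho)\longmapsto(\phi(\rho)^{-1}\beta,\rho)\]
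is a bijection from $\GG_y=\domr^{-1}(y)$ to $T_1\times T_2$. Since $H$ preserves lengths, the distance between the $i$-th coordinates of $g,g'\in\GG_y$ is $\ell_i(g'g^{-1})$. The same applies to $\GG'_{\Phi(y)}$.

By minimality and compactness, every unit of $\GG$ is moved into $U$ by an arrow of uniformly bounded length. So $N=\GG_y\cap\ran^{-1}(U)$ is coarsely dense in $\GG_y$, and similarly $\Phi(N)=\GG'_{\Phi(y)}\cap\ran^{-1}(U')$ is coarsely dense in $\GG'_{\Phi(y)}$. For each $n$, the arrows of $\GG|_U$ with $\ell_1+\ell_2\leq n$ form a compact set, on whose image $\ell_1+\ell_2$ is bounded. The same holds for $\Phi^{-1}$. As products of trees are geodesic, $\Phi|_N$ extends to a quasi-isometry between the two products.

Theorem~\ref{trees} now gives the inequalities for all arrows $g'g^{-1}$ with $g,g'\in N$. These are the arrows of $\GG|_U$ whose domain is in the orbit of $y$, so they are dense in $\GG|_U$. Since the $\ell_i$ are locally constant, the inequalities hold everywhere.
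\end{proof}

\begin{lemma}\label{leaves}
Let $y\in U$ and $i\in\{1,2\}$. Then $\Phi$ maps some clopen neighbourhood of $y$ in its $i$-leaf onto a clopen subset of the $\epsilon(i)$-leaf through $\Phi(y)$.
\end{lemma}

\begin{proof}
Let $L$ be the $i$-leaf through $y$, and let $k$ be the index other than $i$. By Lemma~\ref{minimal}(1,2), the points of $L\cap U$ that are joined to $y$ by an arrow with $\ell_k=0$ are dense in $L\cap U$. Their images are joined to $\Phi(y)$ by arrows with $\ell_{\epsilon(k)}\leq C$. The ranges of such arrows have only finitely many possible $\epsilon(k)$-th coordinates, so they lie in finitely many $\epsilon(i)$-leaves. Leaves are closed, so these leaves contain all of $\Phi(L\cap U)$.

Let $L'$ be the $\epsilon(i)$-leaf through $\Phi(y)$. It follows that $L\cap\Phi^{-1}(L'\cap U')$ is clopen in $L$. The same argument, applied to $\Phi^{-1}$, shows that its image is clopen in $L'$.
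\end{proof}

We will twice use the following observation.

\begin{lemma}\label{bounded}
Let $V'\subseteq X'$ be nonempty, and let $w'\in W$. If $\ell_2$ is bounded on $\GG'|_{V'\times\{w'\}}$, then this groupoid is $\GG(X')|_{V'}\times\{w'\}$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is a nontrivial isotropy arrow at $w'$, and let $x'\in V'$. Since $\phi(\rho^{60})=1$, the pairs $(x',\rho^{60n})$ are arrows of $\GG'|_{V'\times\{w'\}}$, and their lengths are unbounded. So $w'$ has trivial isotropy, and the claim follows.
\end{proof}

\subsection{Stabilisers}

Next we show that the groupoid along a $2$-leaf detects whether the corresponding path is eventually fixed by $H$. This is where the extra letter $f_0$ is used.

\begin{lemma}\label{charges}
The groupoids $\GG(X)$, $\GG(X')$, and $\GG(W)$ have no nonzero charges. If $S$ is a proper subgroup of $H$, then the subgroupoid $\phi^{-1}(S)$ of $\GG(W)$ has a nonzero charge.
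\end{lemma}

\begin{proof}
Each of the first three systems is conjugate to $\Sigma\times Z$, where $\Sigma$ is the full shift on $n\geq2$ letters. Let $m$ be a charge, and let $O\subseteq Z$ be a clopen set that is invariant under adding $a=2^k$. For each word $\mu$ of length $a$, the map $\sigma^a$ is a homeomorphism from $[\mu]\times O$ onto $\Sigma\times O$. So these $n^a$ sets all have charge $m(\Sigma\times O)$. Since they partition $\Sigma\times O$, that charge is zero. Every clopen set is a finite disjoint union of such sets, and so $m=0$.

Now let $S\neq H$. Choose a nonzero function $\lambda:H\to\Q$ that is constant on the cosets $Sh$, and satisfies $\sum_{h\in H}\lambda(h)=0$. Let $\nu$ be the Haar probability measure on $Z$, and set
\[m([\mu]\times O)=\lambda(\pi(\mu))\,\nu(O).\]
This is finitely additive, because
\[\sum_{f\in F}\lambda(\pi(\mu f))=\lambda(\pi(\mu))+\sum_{h\in H}\lambda(h)=\lambda(\pi(\mu)).\]
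Every compact slice of $\phi^{-1}(S)$ is a finite disjoint union of slices that replace a prefix $\mu'$ by a prefix $\mu$, with $\pi(\mu)\pi(\mu')^{-1}\in S$, and translate the $Z$-coordinate. These preserve $m$, so $m$ is a charge. It is nonzero, since $\pi$ is surjective.
\end{proof}

\begin{lemma}\label{noswap}
The permutation $\epsilon$ is the identity.
\end{lemma}

\begin{proof}
Consider the closed sets $\{x\in X\mid\sigma^a(hx)=\sigma^b(x)\}$. If $a\neq b$, such a set consists of eventually periodic points. If $a=b$ and $h\neq1$, it has empty interior, because $\Omega^+$ and $\Omega^-$ are faithful. By Baire's theorem, we can find $(x,w)\in U$ with $x$ in none of these sets. Then $\GG|_{\{x\}\times W}=\{x\}\times\ker(\phi)$, and $\ell_1$ vanishes on this groupoid.

Suppose that $\epsilon$ is the transposition. By Lemma~\ref{leaves}, we have $\Phi(\{x\}\times O)=V'\times\{w'\}$, for some $w'\in W$ and nonempty clopen sets $O\subseteq W$ and $V'\subseteq X'$. By Lemma~\ref{lengths}, $\ell_2$ is bounded on $\GG'|_{V'\times\{w'\}}$. So Lemma~\ref{bounded} gives $\ker(\phi)|_O\cong\GG(X')|_{V'}$. Both $\ker(\phi)$ and $\GG(X')$ are minimal, and hence they are equivalent. This contradicts Lemma~\ref{charges}.
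\end{proof}

For $x\in X$, define a subgroup of $H$ by
\[S(x)=\{h\in H\mid\sigma^j(hx)=\sigma^j(x)\text{ for some }j\geq0\}.\]
Let $\mathscr L_x$ consist of the arrows $(\beta,\rho)$ of $\GG|_{\{x\}\times W}$ with $\deg(\beta)=0$. For such an arrow $\beta=(x,0,\phi(\rho)x)$. Hence $(\beta,\rho)\mapsto\rho$ is an isomorphism
\begin{equation}\label{leafgroupoid}
\mathscr L_x\cong\phi^{-1}(S(x)).
\end{equation}
In particular, $\mathscr L_x$ is minimal, and $\ell_1$ is bounded on it. Also, let $P_j\subseteq X$ be the set of points $x$ for which $\sigma^j(x)$ is fixed by $H$. We use the same notation for $\GG'$, writing $P'_j\subseteq X'$.

\begin{lemma}\label{fixedpoints}
Suppose that $(x,w)\in U$ and $\Phi(x,w)=(x',w')$. If $x\in P_j$, then $x'\in P'_{2Cj+C}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{leaves} and~\ref{noswap}, there are nonempty clopen sets $O,O'\subseteq W$ with $\Phi(\{x\}\times O)=\{x'\}\times O'$. We first shrink them so that
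\begin{equation}\label{leafiso}
\Phi(\mathscr L_x|_O)=\mathscr L_{x'}|_{O'}.
\end{equation}
For $g\in\mathscr L_x|_O$, let $c(g)$ be the first coordinate of $\deg(\Phi(g))$. Then $c$ is a locally constant homomorphism to $\Z$, and it is bounded, by Lemma~\ref{lengths}. Let $M$ be its maximum. Replace $O$ by a nonempty clopen subset of the open set $\domr(c^{-1}(M))$, and shrink $O'$ accordingly. Given $g$ in the new $\mathscr L_x|_O$, there is an arrow $k$ in the old one, with $\domr(k)=\ran(g)$ and $c(k)=M$. Then $M+c(g)=c(kg)\leq M$. The same applies to $g^{-1}$, and so $c(g)=0$. This gives the inclusion $\subseteq$ in (\ref{leafiso}), which survives further shrinking. Repeating the argument for $\Phi^{-1}$ gives equality.

By (\ref{leafgroupoid}) and (\ref{leafiso}), $\phi^{-1}(S(x))\sim\phi^{-1}(S(x'))$. As $x\in P_j$, we have $S(x)=H$, and so $S(x')=H$, by Lemma~\ref{charges}. Moreover, $\ell_1\leq2j$ on $\mathscr L_x$, and hence $\ell_1\leq2Cj+C$ on $\mathscr L_{x'}|_{O'}$.

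Finally, $\phi$ takes every value on $\GG(W)|_{O'}$. Indeed, $O'$ contains a set $[\mu]\times O_1$, where $O_1$ is a coset of $2^kZ$. Inserting a word $\mu'$ of length $2^k$ after the prefix $\mu$ gives an arrow of $\GG(W)|_{O'}$ with label $\pi(\mu)\pi(\mu')\pi(\mu)^{-1}$, and $\pi(\mu')$ is arbitrary. It follows that $(x',0,hx')$ has length at most $2Cj+C$, for every $h\in H$. Thus $x'\in P'_{2Cj+C}$.
\end{proof}

We can now recover the fixed subshift.

\begin{thm}\label{recoverthm}
Let $Z\in\{\pt,\Od\}$. If $\GG(E_\WW,Z)\sim\GG(E_{\WW'},Z)$, then $\GG(Y_\WW\times Z)\sim\GG(Y_{\WW'}\times Z)$.
\end{thm}

\begin{proof}
Choose a point of $U$ whose second coordinate $w$ is not eventually periodic. By Lemmas~\ref{leaves} and~\ref{noswap}, we have $\Phi(V\times\{w\})=V'\times\{w'\}$, for some $w'\in W$ and nonempty clopen sets $V\subseteq X$ and $V'\subseteq X'$. Since $\ell_2=0$ on $\GG|_{V\times\{w\}}$, Lemmas~\ref{lengths} and~\ref{bounded} show that $\Phi$ restricts to an isomorphism
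\[\Psi:\GG(X)|_V\longrightarrow\GG(X')|_{V'}.\]
Write $j^+=2Cj+C$. Applying Lemma~\ref{fixedpoints} to $\Phi$ and $\Phi^{-1}$ gives, for all $j$,
\begin{equation}\label{interlace}
\Psi(V\cap P_j)\subseteq P'_{j^+}\quad\text{and}\quad\Psi^{-1}(V'\cap P'_j)\subseteq P_{j^+}.
\end{equation}

The set $P_j$ consists of the points whose edges after the $j$-th are all fixed by $H$. So $P_j$ is compact, it is clopen in $P_k$ for $k\geq j$, and $\sigma$ restricts to a local homeomorphism of it. Moreover, $P_0$ is full in $\GG(X)|_{P_k}=\GG(P_k)$. By Proposition~\ref{onealgebra}(1), we therefore have
\[\GG(X)|_{P_k}\sim\GG(P_0)\cong\GG(Y_\WW\times Z)\]
for all $k$, and likewise for $X'$.

Take $j$ as in Lemma~\ref{minimal}(1), for the set $V$, and put $Q=V\cap P_j$. Then $Q$ is clopen in $P_j$, and it meets the orbit of every point of $\bigcup_kP_k$. By (\ref{interlace}), $\Psi(Q)\subseteq P'_{j^+}$ and $\Psi^{-1}(V'\cap P'_{j^+})\subseteq P_{j^{++}}$. Since $Q$ is clopen in $P_{j^{++}}$, its image $\Psi(Q)$ is clopen in $P'_{j^+}$. It is also full there. For, by Lemma~\ref{minimal}(1), the orbit of a point of $P'_{j^+}$ meets some $V'\cap P'_k$. The preimage under $\Psi$ of a point in this intersection lies in $P_{k^+}$, and so its orbit meets $Q$. Hence
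\[\GG(Y_\WW\times Z)\sim\GG(X)|_Q\cong\GG(X')|_{\Psi(Q)}\sim\GG(Y_{\WW'}\times Z).\qedhere\]
\end{proof}

\section{The main results}\label{mainsec}

Let $\Lambda=\Lambda(E_0)$. This $2$-graph has one vertex, $162$ blue edges, and $61$ red edges. It is aperiodic, by Lemma~\ref{minimal}(3). So, by \cite[Proposition 4.9]{APCHR}, each nonzero $a\in\KP_K(\Lambda)$ satisfies $xay=1$ for some $x$ and $y$. Thus $\KP_K(\Lambda)$ is purely infinite simple, for every field $K$.

\begin{thm}\label{mainthm}
To each nonempty finite graph $B$ without sinks or sources, one can assign a finite $2$-graph $\Lambda_B$, so that the following hold.
\begin{enumerate}[\upshape(1)]
\item $\KP_R(\Lambda_B)\cong_{\gr}\KP_R(\Lambda)$ for every commutative ring $R$.
\item The groupoid $\GG_{\Lambda_B}$ is minimal and effective.
\item If $\GG_{\Lambda_B}\sim\GG_{\Lambda_{B'}}$, then $\GG_B\sim\GG_{B'}$, that is, the edge shifts of $B$ and $B'$ are flow equivalent.
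\end{enumerate}
\end{thm}

\begin{proof}
Choose $\WW$ as in Lemma~\ref{coding}, and set $\Lambda_B=\Lambda(E_\WW)$. Then (1) is Proposition~\ref{onealgebra}(2). By Lemma~\ref{identify}(1), $\GG_{\Lambda_B}\cong\GG(E_\WW,\pt)$. So (2) follows from Lemma~\ref{minimal}(3), and (3) from Theorem~\ref{recoverthm}.
\end{proof}

\begin{cor}\label{splicecor}
There are infinitely many finite $2$-graphs with pairwise inequivalent, minimal, effective groupoids, whose Kumjian--Pask algebras are graded isomorphic over every commutative ring. Also, if $B$ is the graph with one vertex and two loops, and $B_-$ is its Cuntz splice, then $\KP_R(\Lambda_B)\cong_{\gr}\KP_R(\Lambda_{B_-})$ for every $R$, but $\GG_{\Lambda_B}\not\sim\GG_{\Lambda_{B_-}}$.
\end{cor}

\begin{proof}
If $B_n$ consists of $n$ disjoint loops, then $\GG_{B_n}$ has exactly $n$ orbits, and so these groupoids are pairwise inequivalent. The graphs $B$ and $B_-$ are not flow equivalent, since the flow invariant $\det(I-A)$ takes the values $-1$ and $1$ on them (see~\cite{ALPS,MM}). Now apply Theorem~\ref{mainthm}.
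\end{proof}

In the language of~\cite{HM}, let $\GG^h$ be the graded inverse semigroup of homogeneous compact slices of a graded groupoid $\GG$. Then $\GG$ is the groupoid of germs of $\GG^h$, acting on the Stone space of its idempotents, and $A_K(\GG)$ is the enveloping algebra of $\GG^h$ (see \cite[\S6.3]{HM} and~\cite{CH}). So Corollary~\ref{splicecor} gives infinitely many pairwise non-isomorphic $\Z^2$-graded inverse semigroups with the same graded enveloping algebra.

The next result locates the point at which the groupoid is lost. Its second half uses the observation of Johansen and S{\o}rensen~\cite{JS} that projections over $\Z$ are diagonal.

\begin{cor}
With respect to the standard involutions, the algebras $\KP_{\mathbb R}(\Lambda_B)$ are all graded $*$-isomorphic. On the other hand, if $\KP_\Z(\Lambda_B)$ and $\KP_\Z(\Lambda_{B'})$ are $*$-isomorphic, then $B$ and $B'$ have flow equivalent edge shifts.
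\end{cor}

\begin{proof}
Over $\mathbb R$, we may replace the matrix $M$ in Lemma~\ref{substitution} by the orthogonal matrix $M(M^TM)^{-1/2}$, which is again block diagonal and equivariant. All the isomorphisms in Proposition~\ref{onealgebra}(2) then preserve the involution.

If $p\in A_\Z(\GG)$ satisfies $p=p^*p$, then $p(y)=\sum_{\domr(g)=y}p(g)^2$ for each unit $y$. This forces $p(g)=0$ for all non-units $g$. So the diagonal is the span of the projections, and it is preserved by every $*$-isomorphism. For effective groupoids, a diagonal-preserving isomorphism over $\Z$ yields an isomorphism of groupoids~\cite{CR,steinberg}. Thus Theorem~\ref{mainthm}(3) applies.
\end{proof}

Finally, we remove the isotropy.

\begin{thm}\label{principalthm}
There are pairwise inequivalent, minimal, principal, ample Hausdorff groupoids $\GG_1,\GG_2,\dots$, with Cantor unit spaces, such that $A_R(\GG_m)\cong A_R(\GG_n)$ for all $m$ and $n$, and every commutative ring $R$.
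\end{thm}

\begin{proof}
By Lemma~\ref{coding}, choose $\WW_n$ such that $Y_{\WW_n}$ consists of periodic orbits of sizes $2,\dots,n+1$, and set $\GG_n=\GG(E_{\WW_n},\Od)$. These groupoids are minimal and principal, by Lemma~\ref{minimal}(3). Their algebras are isomorphic, by Proposition~\ref{onealgebra}(2) and Lemma~\ref{identify}(2).

The product of a periodic orbit with $\Od$ is a finite, nonempty union of minimal systems. So the number of minimal closed invariant sets of $\GG(Y_{\WW_n}\times\Od)$ is finite, and it increases strictly with $n$. This number is invariant under equivalence. Hence the $\GG_n$ are pairwise inequivalent, by Theorem~\ref{recoverthm}.
\end{proof}

\section{Dependence on the characteristic}\label{charsec}

We now return to arbitrary $H$, $F$, and $\pi$, as in \S\ref{twisted}. Using groups for which the analogue of Lemma~\ref{modules} holds only in certain characteristics, we show that the graded classification depends on the field. The invariant is the quotient $A/[A,A]$ of an algebra $A$ by the span of its commutators, which inherits a $\Z^2$-grading from $A$.

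\begin{lemma}\label{cocentre}
Let $E$ be an $H$-graph with one vertex and edge set $\Omega$, let $A=\KP_K(\Lambda(E))$, and let $T=1-\sum_{f\in F}\pi(f)^{-1}\in KH$. Then
\[(A/[A,A])_{(1,0)}\cong K\Omega/T(K\Omega).\]
\end{lemma}

\begin{proof}
The component $A_{(1,0)}$ is spanned by the elements $\mu t_\alpha t_{\alpha'}^*\mu'^*$, where $\mu,\mu'$ are words in $\Omega$ with $|\mu|=|\mu'|+1$, and $\alpha,\alpha'$ are words in $F$ of equal length. Modulo commutators, such an element equals $\mu'^*\mu t_\alpha t_{\alpha'}^*$, which is either $0$, or $et_\alpha t_{\alpha'}^*$ for some $e\in\Omega$. By (\ref{presentation}), the latter is congruent to
\[t_{\alpha'}^*et_\alpha=\delta_{\alpha,\alpha'}\,\pi(\alpha)^{-1}e.\]
In particular, $e=\sum_fet_ft_f^*$ is congruent to $\sum_f\pi(f)^{-1}e$. So $K\Omega/T(K\Omega)$ maps onto $(A/[A,A])_{(1,0)}$. For injectivity, it suffices to extend each linear functional $\lambda$ on $K\Omega$ that vanishes on $T(K\Omega)$ to a trace on $A=A_K(\GG(E,\pt))$.

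Let $I$ be the set of isotropy arrows of degree $(1,0)$. It is the disjoint union of the sets $\{(\xi,1,\xi)\}\times F^\N$, where $\xi$ ranges over the eventually constant paths, and each compact set meets only finitely many of them. Let $e(\xi)$ be the edge that $\xi$ eventually repeats, and put
\[m\big(\{(\xi,1,\xi)\}\times[\alpha]\big)=\lambda\big(\pi(\alpha)^{-1}e(\xi)\big).\]
The assumption on $\lambda$ makes $m$ finitely additive. It is invariant under conjugation by the slice of a blue edge, which changes neither $e(\xi)$ nor $\alpha$. It is also invariant under conjugation by the slice of a red edge $f$, which replaces $(\xi,\alpha)$ by $(\pi(f)\xi,f\alpha)$. These slices generate the groupoid, so $m$ is invariant under conjugation by every compact slice.

Now set $\tau(a)=\int_Ia\,dm$. For compact slices $D$ and $D'$, conjugation by $D$ carries $I\cap D'D$ onto $I\cap DD'$. Hence $\tau$ is a trace. The slice of $e\in\Omega$ meets $I$ only over the path $eee\cdots$, and so $\tau(e)=\lambda(e)$.
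\end{proof}

\begin{thm}\label{charthm}
Let $P$ be a nonempty finite set of primes. There are finite $2$-graphs $\Lambda^+$ and $\Lambda^-$, each with one vertex, such that the following are equivalent for every field $K$.
\begin{enumerate}[\upshape(1)]
\item The characteristic of $K$ is not in $P$;
\item $\KP_K(\Lambda^+)\cong_{\gr}\KP_K(\Lambda^-)$;
\item $\KP_K(\Lambda^+)$ and $\KP_K(\Lambda^-)$ are graded Morita equivalent $K$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
For $p\in P$, let $H_p=(\Z/p\Z)^2$, and let $H=\prod_{p\in P}H_p$. Let $\Omega_p^+$ be the regular $H_p$-set with $p$ fixed points adjoined. Let $\Omega_p^-$ be the disjoint union of the sets $H_p/D$, where $D$ ranges over the $p+1$ subgroups of order $p$. We view these as $H$-sets, and we let $E^\pm$ be the $H$-graph with one vertex and edge set $\bigsqcup_p\Omega_p^\pm$. Write $N_p$ for the sum of the elements of $H_p$. By the Chinese remainder theorem, there are positive integers $n_h$ such that
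\[\sum_{h\in H}n_hh^{-1}\equiv1+N_p\pmod p\]
for all $p\in P$. Choose $\pi:F\to H$ with $|\pi^{-1}(h)|=n_h$, and set $\Lambda^\pm=\Lambda(E^\pm)$.

Suppose that $p$ is invertible in $K$. For a subgroup $D\subseteq H_p$, let $u_D\in KH_p$ be the average of its elements. For $D$ of order $p$, the idempotents $u_D-u_{H_p}$ are orthogonal, and each generates an ideal $I_D$ of dimension $p-1$. Counting dimensions gives $KH_p\cong K\oplus\bigoplus_DI_D$, while $K[H_p/D]\cong K\oplus I_D$. Therefore
\begin{equation}\label{brauer}
K\Omega_p^+\cong K\Omega_p^-\quad\text{whenever }p\neq\operatorname{char}(K).
\end{equation}

(1) $\Rightarrow$ (2) This follows from (\ref{brauer}), Lemma~\ref{substitution}, and Proposition~\ref{equivariant}.

(2) $\Rightarrow$ (3) This is immediate.

(3) $\Rightarrow$ (1) If (3) holds, then one algebra is a full homogeneous corner in a graded matrix algebra over the other \cite[Theorem 2.3.8]{hazrat}. The matrix trace then gives a degree-preserving isomorphism between their quotients by commutators. Suppose that $\operatorname{char}(K)=p\in P$. Then the element $T$ of Lemma~\ref{cocentre} is $-N_p$. It has rank $1$ on $K\Omega_p^+$, and rank $0$ on $K\Omega_p^-$, and both spaces have dimension $p^2+p$. The summands for the other primes are isomorphic, by (\ref{brauer}). So the two components of degree $(1,0)$ in Lemma~\ref{cocentre} have different finite dimensions, a contradiction.
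\end{proof}

\section{Further directions}

We end with two problems suggested by these results.

\subsection{What the graded algebra remembers}

By Theorem~\ref{mainthm}, a complete invariant for graded Kumjian--Pask algebras cannot be the groupoid. By Theorem~\ref{charthm}, it cannot be any object that is independent of the field, such as the graded type monoid. It would be interesting to know whether, for twisted products with suitable $\pi$, the converse of Proposition~\ref{equivariant} holds, up to the symmetries of $\pi$.

\subsection{Ungraded isomorphisms}

The invariant in Lemma~\ref{cocentre} uses the grading. We do not know whether the algebras in Theorem~\ref{charthm} are non-isomorphic as ungraded rings, when the characteristic lies in $P$.

\begin{thebibliography}{99}

\bibitem{ALPS} G. Abrams, A. Louly, E. Pardo, C. Smith, \emph{Flow invariants in the classification of Leavitt path algebras}, J. Algebra \textbf{333} (2011), 202--231.

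\bibitem{ABHS} P. Ara, J. Bosa, R. Hazrat, A. Sims, \emph{Reconstruction of graded groupoids from graded Steinberg algebras}, Forum Math. \textbf{29} (2017), 1023--1037.

\bibitem{APCHR} G. Aranda Pino, J. Clark, A. an Huef, I. Raeburn, \emph{Kumjian--Pask algebras of higher-rank graphs}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3613--3641.

\bibitem{BD} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{CEOR} T. M. Carlsen, S. Eilers, E. Ortega, G. Restorff, \emph{Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids}, J. Math. Anal. Appl. \textbf{469} (2019), 1088--1110.

\bibitem{CR} T. M. Carlsen, J. Rout, \emph{Diagonal-preserving graded isomorphisms of Steinberg algebras}, Commun. Contemp. Math. \textbf{20} (2018), 1750064.

\bibitem{CRS} T. M. Carlsen, E. Ruiz, A. Sims, \emph{Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphisms of graph $C^*$-algebras and Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1581--1592.

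\bibitem{CE} L. O. Clark, C. Edie-Michell, \emph{Uniqueness theorems for Steinberg algebras}, Algebr. Represent. Theory \textbf{18} (2015), 907--916.

\bibitem{CH} L. O. Clark, R. Hazrat, \emph{\'Etale groupoids and Steinberg algebras, a concise introduction}, arXiv:1901.01612.

\bibitem{CP} L. O. Clark, Y. E. P. Pangalela, \emph{Kumjian--Pask algebras of finitely aligned higher-rank graphs}, J. Algebra \textbf{482} (2017), 364--397.

\bibitem{CS} L. O. Clark, A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075.

\bibitem{CGH} L. G. Cordeiro, D. Gon\c{c}alves, R. Hazrat, \emph{The talented monoid of a directed graph with applications to graph algebras}, arXiv:2003.09911.

\bibitem{FPS} C. Farthing, D. Pask, A. Sims, \emph{Crossed products of $k$-graph $C^*$-algebras by $\Z^l$}, Houston J. Math. \textbf{35} (2009), 903--933.

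\bibitem{FR} E. E. Floyd, R. W. Richardson, \emph{An action of a finite group on an $n$-cell without stationary points}, Bull. Amer. Math. Soc. \textbf{65} (1959), 73--76.

\bibitem{hazrat} R. Hazrat, \emph{Graded rings and graded Grothendieck groups}, London Math. Soc. Lecture Note Ser. 435, Cambridge Univ. Press, 2016.

\bibitem{HM} R. Hazrat, Z. Mesyan, \emph{Graded semigroups}, arXiv:2008.01379.

\bibitem{hertweck} M. Hertweck, \emph{A counterexample to the isomorphism problem for integral group rings}, Ann. of Math. \textbf{154} (2001), 115--138.

\bibitem{JS} R. Johansen, A. P. W. S{\o}rensen, \emph{The Cuntz splice does not preserve $*$-isomorphism of Leavitt path algebras over $\Z$}, J. Pure Appl. Algebra \textbf{220} (2016), 3966--3983.

\bibitem{KKL} M. Kapovich, B. Kleiner, B. Leeb, \emph{Quasi-isometries and the de Rham decomposition}, Topology \textbf{37} (1998), 1193--1211.

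\bibitem{KL} B. Kleiner, B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 115--197.

\bibitem{KP} A. Kumjian, D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{li} X. Li, \emph{Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. \textbf{18} (2018), 3477--3535.

\bibitem{MM} K. Matsumoto, H. Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. \textbf{54} (2014), 863--877.

\bibitem{matui} H. Matui, \emph{\'Etale groupoids arising from products of shifts of finite type}, Adv. Math. \textbf{303} (2016), 502--548.

\bibitem{power} S. C. Power, \emph{Classifying higher rank analytic Toeplitz algebras}, New York J. Math. \textbf{13} (2007), 271--298.

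\bibitem{scott} L. L. Scott, \emph{Integral equivalence of permutation representations}, in: Group theory (Granville, OH, 1992), World Scientific, 1993, 262--274.

\bibitem{steinberg} B. Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid algebras}, J. Algebra \textbf{518} (2019), 412--439.

\bibitem{sunada} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\end{thebibliography}

\end{document}
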